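\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newcommand\NMQC{\ensuremath{\mathsf{NMQC}_{\oplus}}}
\newcommand\ACC{\ensuremath{\mathsf{ACC}^0}}
\newcommand\ACm{\ensuremath{\mathsf{AC}^0[m]}}
\newcommand\MAJ{\ensuremath{\mathsf{MAJ}}}
\newcommand\AND{\ensuremath{\mathsf{AND}}}
\newcommand\OR{\ensuremath{\mathsf{OR}}}
\newcommand\NOR{\ensuremath{\mathsf{NOR}}}
\newcommand\tdeg[1]{\mathsf{deg}_{\mathbb{T},#1}}
\newcommand\sdeg[1]{\mathsf{sdeg}_{\mathbb{T},#1}}
\newcommand\tn[1]{\left\|#1\right\|_{\mathbb{T}}}
\newcommand\ind[1]{\mathbf{1}[#1]}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\ee{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
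\newtheorem*{mostrestatement}{Theorem~\ref{thm:most}}
\newtheorem*{circuitrestatement}{Theorem~\ref{thm:circuit}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Subpolynomial-Degree Torus Approximations\\ of the Majority Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhrushundi, Hosseini, Lovett, and Rao introduced torus polynomials in
order to separate the majority function from $\ACC$.
They asked for the torus approximation degree of majority and conjectured
that it is $\Omega(\sqrt{n/\log n})$ at error $1/(20n)$.
We show that at constant error it is subpolynomial.
First, majority has a symmetric torus polynomial of degree
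$2^{O(\sqrt{\log n})}$ with any fixed error on every input.
The previous upper bound was $O(\sqrt n\log n)$.
The degree remains $n^{o(1)}$ down to error $n^{-o(1/\log\log n)}$.
Second, degree $n^{o(1)}$ also suffices for error $1/(20n)$ on $99\%$ of
the inputs, under any distribution.
Thus the conjecture, which we do not decide in its stated form, becomes
false when either the error or the set of inputs is relaxed.
Third, if majority is in $\ACC$, then its symmetric degree at constant
error is at most $2^{(\log\log n)^{O(1)}}$.
Hence a lower bound for real polynomials in one variable would suffice
to separate majority from $\ACC$.
All three proofs treat the residues of the Hamming weight modulo small
primes as the inputs of an exponentially smaller problem.
As an application, bounded-error non-adaptive measurement-based quantum
computation with linear side-processing computes majority with
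$2^{n^{o(1)}}$ qubits.
\end{abstract}

\section{Introduction}
The polynomial method separates a function from a circuit class by
comparing approximation degrees.
Razborov and Smolensky showed in this way that majority is hard for
$\mathsf{AC}^0[p]$ when $p$ is prime~\cite{Raz87,Smo87}.
Small circuits have probabilistic polynomials of polylogarithmic degree
over $\mathbb{F}_p$, while majority needs degree $\Omega(\sqrt n)$, even
at constant error.
No such separation is known for $\ACC$.

Bhrushundi, Hosseini, Lovett, and Rao suggested replacing
$\mathbb{F}_p$ by the torus $\mathbb{T}=\R/\Z$~\cite{BHLR19}.
Let $\tn{y}$ be the distance from $y$ to the nearest integer.
For $g\colon\{0,1\}^n\to\R$, let $\tdeg{\epsilon}(g)$ be the least degree
of a real polynomial $P$ with
\[
 \tn{P(x)-g(x)}\le\epsilon\qquad\forall x\in\{0,1\}^n,
\]
and let $\sdeg{\epsilon}(g)$ be the least degree of a symmetric such $P$.
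A Boolean function $f$ is represented by the target $f/2$.
Every function in $\ACC$ has polylogarithmic degree in this
sense~\cite{BHLR19}, and Osaki and Mori recently sharpened the
bound~\cite{OM26}.

The main question about this model is the degree of the majority function
$\MAJ_n$~\cite[Problem~4]{BHLR19}.
At error $1/(20n)$, symmetric polynomials need degree
$\Omega(\sqrt{n/\log n})$~\cite[Corollary~23]{BHLR19}, and
Conjecture~5 of~\cite{BHLR19} asserts the same bound for all polynomials.
At constant error, the best upper bound we know of in the literature is
$O(\sqrt n\log n)$.
It follows by applying~\cite[Lemma~14]{BHLR19} to the probabilistic
polynomials of Alman and Williams~\cite{AW15}.

We prove two subpolynomial upper bounds for majority, and a reduction of
the problem $\MAJ\notin\ACC$ to symmetric polynomials.

\paragraph{Approximation on every input.}
Our main result shows that the constant-error bound of Razborov and
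Smolensky has no analogue on the torus.
\begin{theorem}\label{thm:main}
For every fixed $c>0$ and every $\epsilon\in(0,1/4)$ with
$\epsilon\ge(\log n)^{-c}$,
\[
 \sdeg{\epsilon}(\MAJ_n/2)\le 2^{O_c(\sqrt{\log n})}.
\]
For every $\epsilon\in(0,1/4)$,
\[
 \sdeg{\epsilon}(\MAJ_n/2)\le
 2^{O\left(\sqrt{\log n\,\cdot\,\log\log n\,\cdot\,\log((\log n)/\epsilon)}\right)}.
\]
\end{theorem}
The second bound is $n^{o(1)}$ whenever
$\log(1/\epsilon)=o(\log n/\log\log n)$.
For symmetric polynomials this range is optimal up to the factor
$\log\log n$, because their degree is $n^{\Omega(1)}$ at error
$n^{-\Omega(1)}$. See the remark at the end of Section~\ref{sec:fourier}.
We derive Theorem~\ref{thm:main} from a bound for all functions of the
Hamming weight that have small Fourier weight on the integers
(Theorem~\ref{thm:fourier}).

\paragraph{High precision on most inputs.}
If a small failure probability is allowed, the precision can be made much
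higher.
\begin{theorem}\label{thm:most}
For all $\delta,\eta\in(0,1/2)$, there is a random symmetric polynomial
$P$ of degree at most
\[
 2^{O\left(\sqrt{\log n}\,\log^4((\log n)/\delta)\right)}\log(1/\eta)
\]
such that $\Pr_P\bigl[\tn{P(x)-\MAJ_n(x)/2}\le\eta\bigr]\ge1-\delta$ for
every $x\in\{0,1\}^n$.
\end{theorem}
By averaging, every input distribution admits one symmetric polynomial of
degree $n^{o(1)}$ that has error at most $1/(20n)$ on $99\%$ of the
inputs.

Theorems~\ref{thm:main} and~\ref{thm:most} do not decide Conjecture~5
of~\cite{BHLR19}, which asks for error $1/(20n)$ on all inputs.
They show that its conclusion fails, by a factor $n^{1/2-o(1)}$, once
either requirement is relaxed.
The same holds for any lower bound of the form $n^{\Omega(1)}$.
Table~\ref{tab:majority} compares the bounds.

\begin{table}[t]
\centering
\small
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.3}
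\begin{tabular}{@{}lllll@{}}
\toprule
Error & Inputs & Polynomials & Degree & Source\\
\midrule
$0$ & $2/3$, uniform & nonclassical & $\Omega(\sqrt n)$ & \cite{BHS17}\\
$1/(20n)$ & all & symmetric & $\Omega(\sqrt{n/\log n})$ & \cite{BHLR19}\\
constant & all & arbitrary & $O(\sqrt n\log n)$ & \cite{AW15,BHLR19}\\
\addlinespace
constant & all & symmetric & $2^{O(\sqrt{\log n})}$ & Theorem~\ref{thm:main}\\
$n^{-o(1/\log\log n)}$ & all & symmetric & $n^{o(1)}$ & Theorem~\ref{thm:main}\\
$1/(20n)$ & $99\%$, any distribution & symmetric & $n^{o(1)}$ & Theorem~\ref{thm:most}\\
\bottomrule
\end{tabular}
\caption{Degree bounds for torus approximations of $\MAJ_n/2$.}
\label{tab:majority}
\end{table}

\paragraph{Circuit lower bounds from symmetric polynomials.}
Averaging over permutations does not preserve approximation modulo one.
For this reason, lower bounds for symmetric torus polynomials were not
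known to imply lower bounds for $\ACC$.
Our third result gives such an implication.
Let $\mu$ be the number of distinct prime factors of $m$, and put
$\nu=\max\{1,\mu-1\}$.
\begin{theorem}\label{thm:circuit}
Fix $m\ge2$ and $d\ge1$. Suppose that every $\MAJ_u$ has an $\ACm$ circuit
of depth at most $d$ and size at most $S(u)$, where $S$ is nondecreasing.
Then, for every $\epsilon\in(0,1/4)$,
\[
 \log\sdeg{\epsilon}(\MAJ_n/2)
 =O_{m,d}\Bigl(\bigl(\log S(\lfloor\log^2n\rfloor)\bigr)^{\nu(d+5)+1}
               \log(1/\epsilon)\Bigr).
\]
In particular, if $\MAJ\in\ACC$, then
$\sdeg{\epsilon}(\MAJ_n/2)\le2^{(\log\log n)^{O(1)}}$ for every fixed
$\epsilon$.
\end{theorem}
To prove $\MAJ\notin\ACC$, it is therefore enough to show that no real
polynomial $Q(t)$ of degree $2^{(\log\log n)^{O(1)}}$ stays within $1/100$
of $0$ modulo one on the integers $0\le t<n/2$, and within $1/100$ of
$1/2$ on the integers $n/2\le t\le n$.
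Moreover, if Theorem~\ref{thm:main} is tight at some fixed error up to the
power of $\log n$ in the exponent, then majority needs $\ACC$ circuits of
size $\exp(n^{\Omega(1)})$.
We do not prove either lower bound.
The known symmetric bound does not suffice, since
Theorem~\ref{thm:circuit} is trivial at error $1/(20n)$.

\paragraph{Proof ideas.}
Let $p_1,\ldots,p_r$ be the smallest primes whose product $N$ is at least
$n^2$, so that $r=O(\log n/\log\log n)$.
The Hamming weight $t$ is determined by its residues modulo these primes.
A function of $k$ of the residues has a torus approximation of degree
$(\log n)^{O(k)}$ in $t$, by the method of~\cite{OM26} for composite
moduli. For $k=r$ this bound is useless.
We show that, modulo one, majority is close to a sum of functions that
each read only about $\sqrt r$ residues.

Put $\ee(y)=\exp(2\pi iy)$.
As a function of $t$, majority is a linear combination of characters
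$\ee(vt/N)$ whose coefficients have absolute sum $O(\log n)$.
The Chinese remainder theorem splits the phase $vt/N$ into $r$ phases, one
for each residue.
We round each of them at random to a multiple of $1/q$, where $q$ is an
auxiliary prime.
The rounded character depends only on a sum $u(t)=\sum_iu_i(t\bmod p_i)$
of integers taken modulo $q$.
After a phase correction, its expectation is the original character times
a known factor of absolute value $\exp(-O(r/q^2))$.

For $q$ near $\sqrt{\log n}/\log\log n$, this factor is inverse
polylogarithmic.
There are only $n+1$ weights, so at constant error polylogarithmically many
samples approximate majority on all of them.
Each sample is then needed to precision $q^{-O(1)}$, which a polynomial of
degree $O(q)$ in $u$ achieves modulo one.
A monomial of that degree reads $O(q)$ residues.
The final degree is $(\log n)^{O(q)}=2^{O(\sqrt{\log n})}$.

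For the other two theorems, we compute majority from the residues by a
decision list of $O(\log n)$ counting tests.
Replacing the tests by probabilistic polynomials gives
Theorem~\ref{thm:most}.
Replacing them by hypothetical $\ACC$ circuits gives
Theorem~\ref{thm:circuit}.

\paragraph{Application to quantum computation.}
Torus approximations give protocols for non-adaptive measurement-based
quantum computation with linear side-processing ($\NMQC$).
Theorem~\ref{thm:main} yields a bounded-error protocol for majority with
$2^{2^{O(\sqrt{\log n})}}$ qubits.
An exact protocol needs $2^{\Omega(n)}$ qubits.

\paragraph{Organization.}
Sections~\ref{sec:related} and~\ref{sec:prelim} discuss earlier work and
fix notation.
Section~\ref{sec:periodic} approximates functions that read few residues.
Sections~\ref{sec:fourier}, \ref{sec:most}, and~\ref{sec:circuits} prove
Theorems~\ref{thm:main}, \ref{thm:most}, and~\ref{thm:circuit},
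respectively.
Section~\ref{sec:quantum} gives the quantum protocol, and
Section~\ref{sec:conclusion} lists the remaining questions.

\section{Related work}
\label{sec:related}
\paragraph{Torus degree of symmetric functions.}
The closest earlier upper bound concerns the indicator of a single Hamming
weight. It has a symmetric approximation of degree
$(\log(n/\epsilon))^{O(1)}/\epsilon$, obtained from tests modulo small
primes~\cite{BHLR19}.
Majority is a sum of about $n/2$ such indicators, so using that bound
requires error $O(1/n)$ for each of them and gives nothing.
Bhowmick and Lovett showed that majority correlates with a nonclassical
polynomial of logarithmic degree under the uniform
distribution~\cite{BL15}. Correlation does not give a pointwise
approximation.
Bhrushundi, Harsha, and Srinivasan proved that exact agreement on two
thirds of the inputs requires degree $\Omega(\sqrt n)$~\cite{BHS17}.

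Krishan and Vishwanathan developed a duality approach to lower bounds and
proved that symmetry can increase the degree of the AND
function~\cite{KV26}.
Theorem~\ref{thm:circuit} is consistent with this, since it uses circuits
on polylogarithmically many variables to build polynomials on $n$
variables.
Wesonga proved that a degree-$D$ approximation of majority with error
$1/8$, whose integer parts lie in an interval of length $B$, has
$D(B+1)=\Omega(n)$~\cite{Wes26}. Our constructions place no restriction on
the integer parts.

\paragraph{Modular approximation and sampling.}
The two lemmas in Section~\ref{sec:periodic} are univariate versions of
lemmas of Osaki and Mori~\cite[Section~4]{OM26}, and the first is a form of
modulus amplification~\cite{BT94}.
Sampling from a Fourier expansion goes back to Bruck and
Smolensky~\cite{BS92}.
Approximating each sampled term on the torus is an idea
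from~\cite{BHLR19,OM26}.
Writing a rotation as a reweighted average of rotations by discrete angles
is a known device in quantum simulation~\cite{BBCCGH19,KMB24}.
The new step here is to apply it to the Chinese remainder components of a
character, so that each resulting term involves few primes.

\paragraph{Chinese remainder representations.}
Residues of the Hamming weight underlie the low-degree representation of
OR modulo a composite number~\cite{BBR94} and the small modular circuits
for symmetric functions of Chapman and Williams~\cite{CW22}.
Lemma~\ref{lem:comparison} is a version of a standard way to compare
integers given by their residues, as used by Dietz, Macarie, and
Seiferas~\cite{DMS94}.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation}
All logarithms written $\log$ are binary.
We write $\{y\}$ for the fractional part of $y$, $\ind{\cdot}$ for an
indicator, $[r]=\{1,\ldots,r\}$, and $I_n=\{0,\ldots,n\}$.
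Throughout, $n$ is sufficiently large, and
\[
 L=\log n,\qquad \ell=\log\log n.
\]
Implied constants depend only on the parameters shown as subscripts.

\subsection{Symmetric torus polynomials}
We identify a symmetric function on $\{0,1\}^n$ with a function of the
Hamming weight $t=|x|\in I_n$. Thus $\MAJ_n(t)=\ind{t\ge n/2}$.
The symmetric multilinear polynomials of degree at most $D$ are the linear
combinations of $\binom{|x|}{j}$ with $j\le D$.
Hence, for $F\colon I_n\to\R$, the quantity $\sdeg{\epsilon}(F)$ is the
least degree of a polynomial $Q\in\R[t]$ satisfying
\[
 \tn{Q(t)-F(t)}\le\epsilon\qquad\forall t\in I_n.
\]
Interpolation shows that it is at most $n$.
For a function defined on $\Z$, we mean the degree of its restriction to
$I_n$.
We use the triangle inequality for $\tn{\cdot}$ and its consequence
$\tn{zy}\le|z|\tn{y}$ for $z\in\Z$.

\subsection{Residues and local functions}
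Let $p_1<p_2<\cdots$ be the primes, and let $r$ be least such that
$N=p_1\cdots p_r\ge n^2$. Chebyshev's estimates give
\[
 p_r=O(L),\qquad r=O(L/\ell),\qquad \log N=O(L).
\]
The integers $N/p_i$ have no common factor, so we can fix integers $b_i$
with $\sum_{i=1}^rb_i/p_i=1/N$. Then
\begin{equation}\label{eq:crt}
 \frac vN\equiv\sum_{i=1}^r\left\{\frac{b_iv}{p_i}\right\}\pmod 1
 \qquad\forall v\in\Z,
\end{equation}
and the $i$th term depends only on $v\bmod p_i$.

\begin{definition}[Local function]
A function $G\colon\Z\to\R$ is \emph{$k$-local} if it can be written as
\[
 G=\sum_{S\subseteq[r],\ |S|\le k}G_S,
\]
where each $G_S\colon\Z\to\R$ has period $\prod_{i\in S}p_i$.
\end{definition}
The $k$-local functions form a real vector space, and the product of a
$k$-local and a $k'$-local function is $(k+k')$-local.
Therefore a real polynomial of degree $D$ in $k$-local functions is
$Dk$-local.

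\subsection{Circuits and probabilistic polynomials}
We follow the circuit conventions of~\cite{OM26}.
An $\ACm$ circuit has $\AND$, $\OR$, and $\mathsf{Mod}_m$ gates of
unbounded fan-in, and may use negations and constants at no cost.
Its size is the number of gates plus the number of inputs.
The class $\ACC$ consists of the families with circuits of constant depth
and polynomial size for some fixed $m$.

\begin{fact}[{\cite[Theorem~2]{OM26}}]\label{fact:acc}
If $C$ is an $\ACm$ circuit of depth at most $d$ and size at most $s\ge2$,
then for every $\epsilon\in(0,1/4)$,
\[
 \tdeg{\epsilon}(C/2)=O_{m,d}\bigl((\log s)^{\nu d}\log(1/\epsilon)\bigr).
\]
\end{fact}

A \emph{probabilistic polynomial} for a Boolean function $f$ with error
$\delta$ is a random integer polynomial $P$ such that
$\Pr[P(x)\ne f(x)]\le\delta$ for every Boolean input $x$.

\begin{fact}\label{fact:prob}
Let $u\ge2$ and $\delta\in(0,1/2)$.
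\begin{enumerate}
\item Every symmetric Boolean function of $u$ bits has a probabilistic
polynomial with error $\delta$ and degree
$O(\sqrt{u\log(1/\delta)})$~\cite[Theorem~1.2]{AW15}.
\item The $\NOR$ of at most $u$ bits has a probabilistic polynomial with
error $\delta$ and degree $O(\log u\cdot\log(1/\delta))$~\cite{BRS91,Tar93}.
\end{enumerate}
\end{fact}

The proof of Theorem~\ref{thm:main} uses neither of these two facts.

\section{Approximating periodic functions}
\label{sec:periodic}
We approximate a function of prime period first, and then add one prime at
a time. None of the bounds depends on the magnitude of the function.

\begin{lemma}[Prime period]\label{lem:prime}
Let $p$ be prime, let $\kappa\ge1$ be an integer, and let
$g\colon\Z\to\R$ have period $p$.
There is a polynomial $Q\in\R[z]$ of degree at most $(p-1)\kappa$ such that
$\tn{Q(z)-g(z)}\le p^{-\kappa}$ for every integer $z\ge0$.
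\end{lemma}
\begin{proof}
Let $\Delta h(z)=h(z+1)-h(z)$, acting on integer-valued functions of period
$p$. The operator $I+\Delta$ is the unit shift, so $(I+\Delta)^p=I$.
Since $p$ divides $\binom pj$ for $0<j<p$, it follows that
$\Delta^p=p\Delta H(\Delta)$ for an integer polynomial $H$.
Applying this identity $\kappa$ times gives
\[
 \Delta^{(p-1)\kappa+1}=p^\kappa\Delta H(\Delta)^\kappa.
\]
Take $h(z)=\lfloor p^\kappa g(z)\rfloor$.
Then $p^\kappa$ divides $(\Delta^jh)(0)$ for every $j>(p-1)\kappa$.
Newton's formula $h(z)=\sum_{j=0}^z(\Delta^jh)(0)\binom zj$ shows that
\[
 Q(z)=p^{-\kappa}\sum_{j=0}^{(p-1)\kappa}(\Delta^jh)(0)\binom zj
\]
is congruent to $p^{-\kappa}h(z)$ modulo one for every integer $z\ge0$.
Finally, $|p^{-\kappa}h(z)-g(z)|\le p^{-\kappa}$.
\end{proof}

\begin{lemma}[Squarefree period]\label{lem:squarefree}
Let $g\colon\Z\to\R$ have period $q_1\cdots q_k$, where the $q_i$ are
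distinct primes not exceeding an integer $y$.
Put $\Lambda=\lceil\log(n+1)\rceil$.
For every integer $\lambda\ge1$, there is a polynomial $Q\in\R[t]$ of
degree at most $(2y\Lambda)^k\lambda$ such that
\[
 \tn{Q(t)-g(t)}\le k2^{-\lambda}\qquad\forall t\in I_n.
\]
\end{lemma}
\begin{proof}
For $k=0$, the function is constant.
Let $k\ge1$, and put $p=q_k$ and $D=(2y\Lambda)^{k-1}\lambda$.
For each $c\in\{0,\ldots,p-1\}$, the Chinese remainder theorem gives a
function $g_c$ of period $q_1\cdots q_{k-1}$ that agrees with $g$ on the
integers congruent to $c$ modulo $p$.
By induction, $g_c$ is approximated on $I_n$ with torus error
$(k-1)2^{-\lambda}$ by a polynomial $\sum_{j=0}^D\alpha_{c,j}\binom tj$.
Define $h_j(t)=\alpha_{t\bmod p,\,j}$. Each $h_j$ has period $p$, and
\[
 \Bigl\|\sum_{j=0}^Dh_j(t)\binom tj-g(t)\Bigr\|_{\mathbb{T}}
 \le(k-1)2^{-\lambda}\qquad\forall t\in I_n.
\]
Apply Lemma~\ref{lem:prime} to $h_j$ with $\kappa=D\Lambda+\lambda$ to
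obtain $Q_j$, and set $Q(t)=\sum_{j=0}^DQ_j(t)\binom tj$.
For $t\in I_n$, the numbers $\binom tj$ with $j\le D$ are nonnegative
integers whose sum is at most $(n+1)^D\le2^{D\Lambda}$.
Replacing each $h_j$ by $Q_j$ therefore adds an error of at most
$2^{D\Lambda-\kappa}=2^{-\lambda}$.
Since $\lambda\le D$,
\[
 \deg Q\le D+(y-1)\kappa\le D+2(y-1)D\Lambda\le2y\Lambda D.\qedhere
\]
\end{proof}

\begin{proposition}[Approximation of local functions]\label{prop:local}
If $G$ is $k$-local with $k\ge1$, then for every $\eta\in(0,1/2)$,
\[
 \sdeg{\eta}(G)\le L^{4k}\log(1/\eta).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:squarefree} to each of the at most $2^r$ summands
$G_S$, with $y=p_r$ and $\lambda=\lceil r+\log(r/\eta)\rceil$, and add the
polynomials. The total error is at most $2^rr2^{-\lambda}\le\eta$.
For large $n$, we have $2p_r\Lambda\le L^3$ and $\lambda\le L\log(1/\eta)$.
So the degree is at most $L^{3k+1}\log(1/\eta)$.
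\end{proof}

\section{Torus approximation from Fourier weight}
\label{sec:fourier}
In this section, Fourier expansions are taken in the Hamming weight, not on
the Boolean cube.

\begin{definition}[Fourier weight]
A function $F\colon I_n\to\R$ has \emph{Fourier weight at most $A$} if there
is a finite expansion
\[
 F(t)=\sum_jc_j\,\ee(\theta_jt)\qquad\forall t\in I_n,
\]
with $c_j\in\mathbb{C}$, $\theta_j\in\R$, and $\sum_j|c_j|\le A$.
\end{definition}

\begin{lemma}[Threshold functions]\label{lem:threshold}
For every real $w$, the function $\ind{t\ge w}$ on $I_n$ has Fourier weight
at most $L$.
\end{lemma}
\begin{proof}
Expand the function in the characters $\ee(jt/(n+1))$, $0\le j\le n$.
It is the indicator of an interval, so $|c_0|\le1$, and summing a geometric
series gives
\[
 |c_j|\le\frac1{(n+1)\sin(\pi j/(n+1))}\le\frac1{2\min\{j,n+1-j\}}
 \qquad(1\le j\le n).
\]
Hence $\sum_j|c_j|\le2+\ln n\le L$.
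\end{proof}

The next lemma rounds a character to a $q$th root of unity that depends on
a sum of functions of single residues.

\begin{lemma}[Randomized rounding]\label{lem:rounding}
Let $q\ge2$ and $v$ be integers. For $\xi\in[0,1)^r$, define
\[
 u_{v,\xi}(t)=\sum_{i=1}^r
 \left\lfloor q\left\{\frac{b_ivt}{p_i}\right\}+\xi_i\right\rfloor .
\]
Then $u_{v,\xi}$ is $1$-local and takes nonnegative integer values.
There is a complex number $\gamma$, depending only on $q$, such that
$|\gamma|\ge\exp(-4/q^2)$ and, for uniform $\xi$,
\[
 \E_\xi\left[\ee\left(\frac{u_{v,\xi}(t)-\sum_i\xi_i}{q}\right)\right]
 =\gamma^r\,\ee(vt/N)\qquad\forall t\in\Z.
\]
\end{lemma}
\begin{proof}
The $i$th summand is a nonnegative integer that depends only on
$t\bmod p_i$. Put $\gamma=\int_0^1\ee(-y/q)\,dy$.
For every real $z$, we have
$\lfloor qz+\xi_i\rfloor-\xi_i=qz-\{qz+\xi_i\}$, and $\{qz+\xi_i\}$ is
uniform in $[0,1)$. Therefore
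\[
 \E_{\xi_i}\left[\ee\left(\frac{\lfloor qz+\xi_i\rfloor-\xi_i}{q}\right)\right]
 =\gamma\,\ee(z).
\]
Take $z=\{b_ivt/p_i\}$, multiply over the independent coordinates, and use
\eqref{eq:crt}. Finally, since $2/q^2\le1/2$,
\[
 |\gamma|=\frac{\sin(\pi/q)}{\pi/q}\ge1-\frac{\pi^2}{6q^2}
 \ge1-\frac2{q^2}\ge\exp(-4/q^2).\qedhere
\]
\end{proof}

\begin{theorem}[Approximation from Fourier weight]\label{thm:fourier}
Let $F\colon I_n\to\R$ have Fourier weight at most $A$, where $A\ge1$.
Let $\epsilon\in(0,1/4)$ and put $a=\log(AL/\epsilon)$. Then
\[
 \sdeg{\epsilon}(F)\le
 \exp\left(O\left(\frac{\sqrt{aL\ell}}{\log\bigl(2+L/(a\ell)\bigr)}\right)\right).
\]
\end{theorem}
\begin{proof}
Put $R=L/\ell$, so that $r=O(R)$.
If $a>R$, the fraction in the statement is at least $L/\log3$, and the claim
follows from $\sdeg{\epsilon}(F)\le n$.
Assume $a\le R$.
Fix an expansion $F(t)=\sum_jc_j\ee(\theta_jt)$ with
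$A_0=\sum_j|c_j|\le A$. We may assume $A_0>0$.
We approximate $F$ in four steps, each with error at most $\epsilon/4$.

\paragraph{Choosing a common denominator.}
Let $v_j$ be an integer nearest to $N\theta_j$, and put
\[
 F_1(t)=\operatorname{Re}\sum_jc_j\,\ee(v_jt/N).
\]
Since $a\le L$, we have $A=2^a\epsilon/L\le n\epsilon/L$.
The function $F$ is real and $N\ge n^2$, so
\begin{equation}\label{eq:error-frequency}
 |F(t)-F_1(t)|\le\frac{\pi An}{N}\le\frac{\pi\epsilon}{L}\le\frac\epsilon4
 \qquad\forall t\in I_n.
\end{equation}

\paragraph{Sampling rounded characters.}
By Bertrand's postulate, there is a prime $q$ with
\[
 \sqrt{R/a}<q\le2\sqrt{R/a}.
\]
Choose an index $j$ with probability $|c_j|/A_0$, and independently choose
$\xi\in[0,1)^r$ uniformly. With $\gamma$ as in Lemma~\ref{lem:rounding},
define
\[
 Z(t)=\operatorname{Re}\left[A_0\,\frac{c_j}{|c_j|}\,\gamma^{-r}\,
 \ee\left(\frac{u_{v_j,\xi}(t)-\sum_i\xi_i}{q}\right)\right].
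\]
That lemma gives $\E[Z(t)]=F_1(t)$ and $|Z(t)|\le B$, where
$B=A\exp(4r/q^2)$.
We have $r/q^2\le ar/R=O(a)$ and $A\le2^a$, so $B=2^{O(a)}$.
Take independent copies $Z_1,\ldots,Z_M$ of $Z$, where
\[
 M=\left\lceil\frac{32B^2\ln(4(n+1))}{\epsilon^2}\right\rceil=2^{O(a)}.
\]
The last estimate uses $L/\epsilon\le2^a$.
Let $F_2=M^{-1}\sum_sZ_s$. For each $t$, Hoeffding's
inequality~\cite{Hoe63} gives
\[
 \Pr\left[|F_2(t)-F_1(t)|>\frac\epsilon4\right]
 \le2\exp\left(-\frac{M\epsilon^2}{32B^2}\right)\le\frac1{2(n+1)}.
\]
There are only $n+1$ values of $t$, so we can fix the samples such that
\begin{equation}\label{eq:error-sampling}
 |F_2(t)-F_1(t)|\le\frac\epsilon4\qquad\forall t\in I_n.
\end{equation}

\paragraph{Reducing the number of residues in each term.}
By construction, $Z_s(t)/M=g_s(u_s(t))$, where $g_s\colon\Z\to\R$ has period
$q$, and $u_s$ is a $1$-local function with nonnegative integer values.
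Put
\[
 \kappa=\left\lceil\frac{\log(4M/\epsilon)}{\log q}\right\rceil,
 \qquad k=(q-1)\kappa.
\]
Lemma~\ref{lem:prime} gives polynomials $Q_s$ of degree at most $k$ that
approximate $g_s$ with torus error at most $q^{-\kappa}\le\epsilon/(4M)$ on
all nonnegative integers. The function
\[
 G(t)=\sum_{s=1}^MQ_s(u_s(t))
\]
is then $k$-local, and
\begin{equation}\label{eq:error-local}
 \tn{G(t)-F_2(t)}\le\frac\epsilon4\qquad\forall t\in I_n.
\end{equation}
Since $q\le L$, we have $\log q\le\ell\le a$, and hence
$\kappa=O(a/\log q)$.
Also $2+R/a\le2+q^2\le q^3$. Thus
\begin{equation}\label{eq:locality}
 k=O\left(\frac{qa}{\log q}\right)
  =O\left(\frac{\sqrt{aR}}{\log(2+R/a)}\right).
\end{equation}

\paragraph{Passing to a polynomial in the weight.}
Proposition~\ref{prop:local} gives a polynomial $Q$ that approximates $G$ on
$I_n$ with torus error $\epsilon/4$ and has degree at most
$L^{4k}\log(4/\epsilon)\le L^{5k}$.
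Here we used $\log(4/\epsilon)\le a\le L$.
By \eqref{eq:error-frequency}, \eqref{eq:error-sampling}, and
\eqref{eq:error-local}, $Q$ approximates $F$ with torus error at most
$\epsilon$.
Its degree is at most $2^{5k\ell}$.
The claim follows from \eqref{eq:locality}, because
$\ell\sqrt{aR}=\sqrt{aL\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:threshold}, we may apply Theorem~\ref{thm:fourier} to
$\MAJ_n/2$ with $A=L$. Then $a=\log(L^2/\epsilon)\le2\log(L/\epsilon)$.
The denominator in Theorem~\ref{thm:fourier} is at least one, which gives
the second bound.
If $\epsilon\ge L^{-c}$, then $a\le(c+2)\ell$.
The numerator is then $O_c(\ell\sqrt L)$ and the denominator is
$\Omega_c(\ell)$, which gives the first bound.
\end{proof}

\begin{remark}[Other functions]
A Boolean function of the weight that changes value $s$ times has Fourier
weight at most $1+sL$.
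The first bound of Theorem~\ref{thm:main} therefore holds for all symmetric
functions with polylogarithmically many changes.
Next, suppose $f(x)=\ind{H(x)\ge0}$, where $H$ is an integer polynomial of
degree $D$ with $|H|\le W$ on the cube and $W\ge2$ is an integer.
Substituting $H+W$ into the approximation of $\MAJ_{2W}/2$ shows that $f/2$
has torus degree at most $D\cdot2^{O_\epsilon(\sqrt{\log W})}$ for every
fixed error $\epsilon$.
\end{remark}

\begin{remark}[The range of errors]
Suppose $Q$ approximates $\MAJ_n/2$ with error $n^{-c}$, where $0<c\le1$ is
fixed, and put $u=\lfloor n^c/20\rfloor$.
Then $Q(t+\lceil n/2\rceil-\lceil u/2\rceil)$ approximates $\MAJ_u/2$ on
$I_u$ with error at most $1/(20u)$.
By~\cite[Corollary~23]{BHLR19}, $\deg Q=\Omega(\sqrt{n^c/\log n})$.
So no symmetric construction has subpolynomial degree at inverse-polynomial
error on all inputs.
\end{remark}

\section{High precision on most inputs}
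\label{sec:most}
We first express majority as a decision list whose tests depend on short
sums of functions of single residues.
The tests examine successive doublings of a fraction with denominator $N$.
Put
\[
 v(t)=2(t-\lceil n/2\rceil)+1,\qquad J=\lceil\log N\rceil,\qquad K=32r.
\]
For $0\le j\le J$ and $i\in[r]$, define
\[
 z_{j,i}(t)=\left\lfloor K\left\{\frac{b_i2^jv(t)}{p_i}\right\}\right\rfloor,
 \qquad u_j(t)=\sum_{i=1}^rz_{j,i}(t).
\]
The value $z_{j,i}(t)$ lies in $\{0,\ldots,K-1\}$ and depends only on
$t\bmod p_i$.
Let $y_j(t)\in[-1/2,1/2)$ be congruent to $u_j(t)/K$ modulo one, and set
\[
 \sigma_j=\ind{|y_j|\ge1/8},\qquad \tau_j=\ind{y_j\ge1/8}.
\]
Both tests are functions of $u_j$.

\begin{lemma}[Comparison by doubling]\label{lem:comparison}
For every $t\in I_n$,
\[
 \MAJ_n(t)=\sum_{j=0}^J\tau_j(t)\prod_{j'<j}\bigl(1-\sigma_{j'}(t)\bigr),
\]
and at most one term of the sum is nonzero.
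\end{lemma}
\begin{proof}
Fix $t$. The integer $v=v(t)$ is odd, and it is positive exactly when
$\MAJ_n(t)=1$.
Put $x_j=2^jv/N$. Since $1\le|v|\le n+1$, we have $|x_0|\le1/16$ and
$|x_J|\ge1$.
Equation~\eqref{eq:crt} gives $\tn{y_j-x_j}\le r/K=1/32$.

Let $j_1$ be the least index with $|x_{j_1}|\ge3/16$.
For $j\le j_1$, we have $|x_j|<3/8$, so $|y_j-x_j|<7/8$.
The torus bound then forces
\[
 |y_j-x_j|\le1/32\qquad(j\le j_1).
\]
In particular, $|y_{j_1}|\ge5/32$ and $\sigma_{j_1}=1$.
Let $j^*\le j_1$ be the least index with $\sigma_{j^*}=1$.
Since $|y_{j^*}|\ge1/8>1/32$, the numbers $y_{j^*}$ and $x_{j^*}$ have the
same sign. Hence $\tau_{j^*}=\MAJ_n(t)$.
The terms with $j<j^*$ vanish because $\tau_j\le\sigma_j=0$.
Those with $j>j^*$ contain the factor $1-\sigma_{j^*}=0$.
\end{proof}

\begin{mostrestatement}[Restated]
For all $\delta,\eta\in(0,1/2)$, there is a random polynomial $Q\in\R[t]$ of
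degree at most $2^{O(\sqrt L\log^4(L/\delta))}\log(1/\eta)$ such that
\[
 \Pr_Q\bigl[\tn{Q(t)-\MAJ_n(t)/2}\le\eta\bigr]\ge1-\delta
 \qquad\forall t\in I_n.
\]
\end{mostrestatement}
\begin{proof}
Put $E=\log(L/\delta)\ge\ell$ and $\beta=\lceil\log K\rceil=O(\ell)$.
For $0\le s<\beta$, let $w_{j,s}(t)$ be the number of indices $i$ for which
the $s$th binary digit of $z_{j,i}(t)$ is one.
Then $u_j=\sum_s2^sw_{j,s}$.

For $0\le c\le r$, the indicator $\ind{w_{j,s}=c}$ is a symmetric Boolean
function of $r$ bits, and each of these bits is $1$-local.
There are $(J+1)\beta(r+1)\le L^3$ such indicators.
Replace each by a probabilistic polynomial from Fact~\ref{fact:prob}(1) with
error $\delta/(2L^3)$. The resulting random functions are
$O(\sqrt{rE})$-local.

Any function $\varphi$ of $(w_{j,0},\ldots,w_{j,\beta-1})$ equals
\[
 \sum_{c\in\{0,\ldots,r\}^\beta}\varphi(c)
 \prod_{s=0}^{\beta-1}\ind{w_{j,s}=c_s},
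\]
which has degree $\beta$ in the indicators.
Applying this to the tests gives random $O(\ell\sqrt{rE})$-local functions
$\widetilde\sigma_j$ and $\widetilde\tau_j$.
For each fixed $t$, all of them agree with $\sigma_j(t)$ and $\tau_j(t)$
with probability at least $1-\delta/2$.

For $1\le j\le J$, let $H_j$ be a probabilistic polynomial for the $\NOR$ of
$j$ bits with error $\delta/(2J)$, drawn independently of the earlier
choices. Let $H_0=1$.
By Fact~\ref{fact:prob}(2), we may take $\deg H_j=O(\ell E)$. Define
\[
 G=\frac12\sum_{j=0}^J\widetilde\tau_j\,
 H_j(\widetilde\sigma_0,\ldots,\widetilde\sigma_{j-1}).
\]
By Lemma~\ref{lem:comparison} and a union bound, for each $t\in I_n$ we have
$G(t)=\MAJ_n(t)/2$ with probability at least $1-\delta$.
Every outcome of $G$ is $k$-local, where $k=O(\ell^2E\sqrt{rE})$.

For each outcome, Proposition~\ref{prop:local} gives a polynomial $Q$ of
degree at most $2^{4k\ell}\log(1/\eta)$ that approximates $G$ with torus
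error $\eta$ on all of $I_n$.
Since $r=O(L/\ell)$ and $\ell\le E$,
\[
 k\ell=O\bigl(\sqrt L\,\ell^{5/2}E^{3/2}\bigr)=O\bigl(\sqrt L\,E^4\bigr).
 \qedhere
\]
\end{proof}

\section{From modular circuits to symmetric torus polynomials}
\label{sec:circuits}
The \emph{residue encoding} $\rho(t)$ of an integer $t$ consists of the bits
\[
 \rho_{i,c}(t)=\ind{t\equiv c\ (\mathrm{mod}\ p_i)},
 \qquad i\in[r],\quad 0\le c<p_i.
\]
It has $O(L^2)$ bits, each of which is $1$-local.
A small circuit on this encoding gives a low-degree polynomial in $t$.

\begin{proposition}\label{prop:symmetrization}
Let $F(t)=C(\rho(t))$ for all $t\in I_n$, where $C$ is an $\ACm$ circuit of
depth at most $d$ and size at most $s\ge2$.
For every $\epsilon\in(0,1/4)$,
\[
 \sdeg{\epsilon}(F/2)\le
 2^{O_{m,d}\left((\log s)^{\nu d}\,\ell\,\log(1/\epsilon)\right)}.
\]
\end{proposition}
\begin{proof}
By Fact~\ref{fact:acc}, a real polynomial $P$ approximates $C/2$ with torus
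error $\epsilon/2$ and has degree at most an integer
$k=O_{m,d}((\log s)^{\nu d}\log(1/\epsilon))$.
We may take $k\ge\log(2/\epsilon)$.
The function $P(\rho(t))$ is $k$-local.
Proposition~\ref{prop:local} approximates it with error $\epsilon/2$ and
degree at most $kL^{4k}=2^{O(k\ell)}$.
\end{proof}

\begin{circuitrestatement}[Restated]
Fix $m\ge2$ and $d\ge1$. Suppose that every $\MAJ_u$ has an $\ACm$ circuit
of depth at most $d$ and size at most $S(u)$, where $S$ is nondecreasing.
Then, for every $\epsilon\in(0,1/4)$,
\[
 \log\sdeg{\epsilon}(\MAJ_n/2)
 =O_{m,d}\Bigl(\bigl(\log S(\lfloor L^2\rfloor)\bigr)^{\nu(d+5)+1}
               \log(1/\epsilon)\Bigr).
\]
\end{circuitrestatement}
\begin{proof}
We implement the decision list of Lemma~\ref{lem:comparison} on the input
$\rho(t)$. Put $U=Kr$ and $S^*=S(\lfloor L^2\rfloor)$.
For large $n$, we have $2U=64r^2\le L^2$.

The first layer computes the bits $\ind{z_{j,i}\ge c}$ for $0\le j\le J$,
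$i\in[r]$, and $c\in[K]$. Each is an $\OR$ of input bits.
For fixed $j$, there are $U$ such bits, and their sum is $u_j<U$.
Appending $U-c$ ones and $c$ zeros to them and applying $\MAJ_{2U}$ computes
$\ind{u_j\ge c}$, for any $0\le c\le U$.
By hypothesis, each of these values takes depth $d$ and size at most $S^*$.

One layer of $\AND$ gates now computes the values $\ind{u_j=c}$ for
$0\le c<U$.
One layer of $\OR$ gates computes the tests $\sigma_j$ and $\tau_j$.
Two more layers compute the decision list.

The circuit has depth at most $d+5$ and size $s\le L^{O(1)}S^*$.
Since size includes the inputs, $S^*\ge\lfloor L^2\rfloor$.
Thus both $\log s$ and $\ell$ are $O(\log S^*)$, and
Proposition~\ref{prop:symmetrization} gives the bound.
\end{proof}

\begin{corollary}\label{cor:lower}
Fix $\epsilon\in(0,1/4)$.
\begin{enumerate}
\item If $\log\sdeg{\epsilon}(\MAJ_n/2)$ is not bounded by any polynomial in
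$\log\log n$, then $\MAJ\notin\ACC$.
\item If $\sdeg{\epsilon}(\MAJ_n/2)\ge2^{(\log n)^c}$ for some $c>0$ and all
large $n$, then depth-$d$ $\ACm$ circuits for $\MAJ_u$ have size
$\exp\bigl(\Omega_{m,d,\epsilon}(u^{c/(2\nu(d+5)+2)})\bigr)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, a polynomial bound $S$ gives
$\log S(\lfloor L^2\rfloor)=O(\ell)$.
For the second, let $S(u)$ be the minimum size at depth $d$, where we may
assume $d\ge2$.
It is nondecreasing because $\MAJ_u$ is a restriction of $\MAJ_{u+1}$.
For each large $u$, apply Theorem~\ref{thm:circuit} with an $n$ satisfying
$\lfloor\log^2n\rfloor=u$.
\end{proof}

\section{Application to quantum computation}
\label{sec:quantum}
An $\NMQC$ protocol measures each qubit of a fixed state in one of two
bases. A fixed parity of the input bits selects the basis, and the protocol
outputs the parity of the outcomes.
We use the following consequence of the GHZ construction of Hoban, Campbell,
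Loukopoulos, and Browne~\cite{HCLB11} and of Mori~\cite{Mor18}.

\begin{fact}[{\cite[Section~7.2]{OM26}}]\label{fact:nmqc}
Let $f\colon\{0,1\}^n\to\{0,1\}$, let $\epsilon\in(0,1/2)$, and put
$D=\tdeg{\sqrt\epsilon/\pi}(f/2)$.
There is an $\NMQC$ protocol with at most $(n+1)^D$ qubits that computes $f$
with error probability at most $\epsilon$ on every input.
\end{fact}

\begin{corollary}
For every fixed $\epsilon\in(0,1/2)$, there is an $\NMQC$ protocol with
$2^{2^{O_\epsilon(\sqrt{\log n})}}$ qubits that computes $\MAJ_n$ with error
probability at most $\epsilon$ on every input.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $D\le2^{O_\epsilon(\sqrt L)}$ in
Fact~\ref{fact:nmqc}, and $D\log(n+1)$ satisfies a bound of the same form.
\end{proof}

An exact protocol for a function of $\mathbb{F}_2$-degree $D$ needs at least
$2^D-1$ qubits~\cite{Mor18}.
Majority is nonzero and vanishes on all inputs of weight less than $n/2$, so
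its $\mathbb{F}_2$-degree is at least $n/2$.
Allowing a constant error probability thus lowers the number of qubits from
$2^{\Omega(n)}$ to $2^{n^{o(1)}}$.

\section{Conclusion}
\label{sec:conclusion}
Majority has symmetric torus approximations of degree $2^{O(\sqrt{\log n})}$
at constant error, and of degree $n^{o(1)}$ at inverse-polynomial error on
most inputs.
Both bounds come from writing majority, modulo one, as a sum of functions
that each read few residues of the Hamming weight.
The same conversion turns $\ACC$ circuits for majority into univariate
polynomials of much smaller degree.

Two questions remain.
The first is whether polynomials that are not symmetric can achieve degree
$n^{o(1)}$ with error $1/(20n)$ on every input.
Our construction reads all $r$ residues at that precision and gives no
saving.
The second is the true symmetric degree at constant error.
Corollary~\ref{cor:lower} shows that any lower bound beyond
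$2^{(\log\log n)^{O(1)}}$ for this one-variable problem would separate
majority from $\ACC$.

\begin{thebibliography}{BBC$^+$19}
\bibitem[AW15]{AW15}
J.~Alman and R.~Williams.
Probabilistic polynomials and Hamming nearest neighbors.
In \emph{FOCS}, 2015. Full version: arXiv:1507.05106.

\bibitem[BBC$^+$19]{BBCCGH19}
S.~Bravyi, D.~Browne, P.~Calpin, E.~Campbell, D.~Gosset, and M.~Howard.
Simulation of quantum circuits by low-rank stabilizer decompositions.
\emph{Quantum}, 3:181, 2019.

\bibitem[BBR94]{BBR94}
D.~A.~M. Barrington, R.~Beigel, and S.~Rudich.
Representing Boolean functions as polynomials modulo composite numbers.
\emph{Computational Complexity}, 4:367--382, 1994.

\bibitem[BHLR19]{BHLR19}
A.~Bhrushundi, K.~Hosseini, S.~Lovett, and S.~Rao.
Torus polynomials: an algebraic approach to ACC lower bounds.
In \emph{ITCS}, 2019. arXiv:1804.08176.

\bibitem[BHS17]{BHS17}
A.~Bhrushundi, P.~Harsha, and S.~Srinivasan.
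On polynomial approximations over $\Z/2^k\Z$.
In \emph{STACS}, 2017. arXiv:1701.06268.

\bibitem[BL15]{BL15}
A.~Bhowmick and S.~Lovett.
Nonclassical polynomials as a barrier to polynomial lower bounds.
In \emph{CCC}, 2015. arXiv:1412.4719.

\bibitem[BRS91]{BRS91}
R.~Beigel, N.~Reingold, and D.~Spielman.
The perceptron strikes back.
In \emph{Structure in Complexity Theory}, 1991.

\bibitem[BS92]{BS92}
J.~Bruck and R.~Smolensky.
Polynomial threshold functions, $\mathsf{AC}^0$ functions, and spectral norms.
\emph{SIAM Journal on Computing}, 21(1):33--42, 1992.

\bibitem[BT94]{BT94}
R.~Beigel and J.~Tarui.
On ACC.
\emph{Computational Complexity}, 4:350--366, 1994.

\bibitem[CW22]{CW22}
B.~Chapman and R.~Williams.
Smaller $\ACC$ circuits for symmetric functions.
In \emph{ITCS}, 2022.

\bibitem[DMS94]{DMS94}
P.~F. Dietz, I.~I. Macarie, and J.~I. Seiferas.
Bits and relative order from residues, space efficiently.
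\emph{Information Processing Letters}, 50(3):123--127, 1994.

\bibitem[HCLB11]{HCLB11}
M.~J. Hoban, E.~T. Campbell, K.~Loukopoulos, and D.~E. Browne.
Non-adaptive measurement-based quantum computation and multi-party Bell
inequalities.
\emph{New Journal of Physics}, 13:023014, 2011.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[KMB24]{KMB24}
B.~Koczor, J.~J.~L. Morton, and S.~C. Benjamin.
Probabilistic interpolation of quantum rotation angles.
\emph{Physical Review Letters}, 132:130602, 2024.

\bibitem[KV26]{KV26}
V.~Krishan and S.~Vishwanathan.
Degree lower bounds for torus polynomials and MAJORITY vs $\ACC$.
arXiv:2607.12346, 2026. Conference version in \emph{ITCS}, 2026.

\bibitem[Mor18]{Mor18}
R.~Mori.
Periodic Fourier representation of Boolean functions.
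arXiv:1803.09947, 2018.

\bibitem[OM26]{OM26}
S.~Osaki and R.~Mori.
Low-degree torus approximations of the AND function and $\ACC$ circuits.
arXiv:2611.32163, 2026.

\bibitem[Raz87]{Raz87}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis with
logical addition.
\emph{Mathematical Notes}, 41(4):333--338, 1987.

\bibitem[Smo87]{Smo87}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit
complexity.
In \emph{STOC}, 1987.

\bibitem[Tar93]{Tar93}
J.~Tarui.
Probabilistic polynomials, $\mathsf{AC}^0$ functions and the polynomial-time
hierarchy.
\emph{Theoretical Computer Science}, 113(1):167--183, 1993.

\bibitem[Wes26]{Wes26}
S.~Wesonga.
Majority and torus polynomials: bounded-lift lower bounds and explicit
constructions.
arXiv:2610.19174, 2026.
\end{thebibliography}

\end{document}
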